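\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xtri}{X_{\mathrm{tri}}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\DpdR}{D_{\mathrm{pdR}}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
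\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\dlog}{dlog}

\title{Tangent spaces on the trianguline variety at non-generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dimension of the tangent space of the trianguline variety at every de Rham point whose Galois representation has finitely many triangulations. The Hodge-Tate weights and the monodromy are arbitrary, and the Frobenius eigenvalues need not be generic. The formulas of Breuil-Hellmann-Schraen and Mowlavi concern generic points with regular weights and a good pair of permutations. Ours differs from theirs in two terms, one of which depends on the Hodge filtration itself and not only on its Schubert cell. The proof rests on a local model at non-generic points, which is flat but in general not smooth over the generic one.
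\end{abstract}

\maketitle
\tableofcontents
\numberwithin{equation}{section}

\section{Introduction}

Fix a prime $p$, finite extensions $K$ and $L$ of $\Q_p$ with $L$ large, and a continuous representation $\bar r\colon\mathcal{G}_K\to\GL_n(k_L)$. The trianguline variety $\Xtri$ of Hellmann \cite{hel12} is the Zariski-closure of a set of pairs $(r,\underline\delta)$, where $r$ is a framed deformation of $\bar r$ and $\underline\delta$ is the parameter of a triangulation of $r$. It is the local counterpart of an eigenvariety. Breuil-Hellmann-Schraen \cite{bhs1}, \cite{bhs2}, \cite{bhs3} have related its local geometry to classicality and to companion forms.

Let $\Sigma$ be the set of embeddings $K\to L$ and $q$ the cardinality of the residue field of $K$. Consider first a crystalline point $x$ with regular Hodge-Tate weights which is \emph{generic}: no ratio $\varphi_i/\varphi_j$ of Frobenius eigenvalues, with $i\neq j$, equals $1$ or $q$. Such a point determines elements $w_\sat\preceq w$ of $(\cS_n)^\Sigma$, and \cite[Prop.\ 4.1.5]{bhs3} gives
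\begin{equation}\label{eqBHS}
\dim T_{\Xtri,x}\leq\dim\Xtri+\sum_{\tau\in\Sigma}\Big(\dim T_{Y_{w_\tau},w_{\sat,\tau}}-\lg(w_{\sat,\tau})-d_{w_\tau w_{\sat,\tau}^{-1}}\Big).
\end{equation}
Here $Y_u$ is the Schubert variety of $u$, and $d_u$ is $n$ minus the number of cycles of $u$. Breuil-Hellmann-Schraen prove equality when $w$ is the longest element and conjecture it in general. Mowlavi proves it when $(w_\sat,w)$ is a \emph{good pair}, first under a modularity conjecture \cite{mow1} and then unconditionally \cite{mow2}; the other pairs are left open there. The local model behind \eqref{eqBHS} has been extended to generic points with non-regular weights by Wu \cite{wu}, to reductive groups by Conti-Moakher-Quast \cite{cmq}, and to certain semistable points by He \cite{he}.

Genericity excludes all semistable non-crystalline points, as well as representations as simple as $\cyc\oplus1$. In this paper we give an exact formula which covers these points, for all weights and all pairs of permutations.

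We first describe the terms of the formula. Let $x=(r,\underline\delta)$ be an $L$-point of $\Xtri$ with $r$ de Rham, and let $V$ be the Weil-Deligne representation of $r$. Write $\delta_i=z^{\mathbf k_i}\chi_i$ with $\mathbf k_i\in\Z^\Sigma$ and $\chi_i$ smooth. Then $V$ has a stable complete flag $V_\bullet$ with graded pieces $\chi_1,\ldots,\chi_n$. We call $x$ \emph{uniquely refined} if this flag is unique, even after extension of scalars to a finite local $L$-algebra. This holds if $r$ has finitely many triangulations, and in particular if the $\chi_i$ are distinct. A crystalline point is uniquely refined exactly when its Frobenius has one Jordan block for each eigenvalue.

Choose a basis adapted to $V_\bullet$. The endomorphisms preserving $V_\bullet$ form the space $\bb$ of upper triangular matrices, which is thus a Weil-Deligne representation. For $\tau\in\Sigma$, the Hodge filtration on $\DdR(r)_\tau\simeq V$ is a point $y_\tau$ of a partial flag variety; let $w_{\sat,\tau}$ index its Schubert cell. If $h_{\tau,1}\leq\ldots\leq h_{\tau,n}$ are the $\tau$-Hodge-Tate weights, define the coset $w_\tau$ by $k_{\tau,i}=h_{\tau,w_\tau^{-1}(i)}$. For $1\leq i\leq n$ and $j$ the dimension of a step of $y_\tau$, consider the sets
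\[
I=w_\tau(\{1,\ldots,j\})\cap\{1,\ldots,i\},\qquad I'=w_{\sat,\tau}(\{1,\ldots,j\})\cap\{1,\ldots,i\}.
\]
Whenever $|I|=|I'|$, we take the linear form $\psi\mapsto\sum_{a\in I}\psi_{aa}-\sum_{a\in I'}\psi_{aa}$ on $\bb$. Let $m_\tau$ be the rank of this family of forms, and let $\sfr_\tau$ be the space of $\psi\in\bb$ which preserve $y_\tau$ and are killed by all of them. Finally, put
\begin{equation}\label{eqc}
c(x):=\dim_L\big\{\theta\in\Hom_{\WD}(\bb,|\cdot|_K)\ \big|\ \theta(\sfr_\tau)=0\text{ for all }\tau\in\Sigma\big\}.
\end{equation}

\begin{thm}[Theorem \ref{thmMain}]\label{thmIntro}
Let $x\in\Xtri$ be a uniquely refined de Rham point. Then $w_{\sat,\tau}\preceq w_\tau$ for all $\tau$, and
\[
\dim T_{\Xtri,x}=\dim\Xtri+\sum_{\tau\in\Sigma}\Big(\dim T_{Y_{w_\tau},w_{\sat,\tau}}-\lg(w_{\sat,\tau})-m_\tau\Big)+c(x).
\]
\end{thm}

The term $c(x)$ vanishes at generic points. Elsewhere it is not determined by $(\underline\delta,w_\sat)$, and it can make \eqref{eqBHS} false even for the longest $w$. For good pairs, $m_\tau$ is the integer $d$ of \eqref{eqBHS}, so we recover the theorems of \cite{mow1} and \cite{mow2}. For other pairs $m_\tau$ can be larger, and the conjectured equality in \eqref{eqBHS} fails for $n=4$. See \S\ref{ssecStatement} for these facts and for a smoothness criterion. We do not obtain a formula at de Rham points which are not uniquely refined, such as crystalline points whose Frobenius is semisimple with a repeated eigenvalue.

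The proof has two parts. Let $\cX_w$ be the closure of the set of pairs $(y,\psi)$, where $y$ is a tuple of flags in the Schubert cell of $w$ and $\psi\in\bb^\Sigma$ preserves $y$. This is the local model at generic points. In \S\ref{secFlags} we compute its tangent spaces along $\psi=0$. We view its linear equations as logarithmic differential forms on a Schubert variety, show that the relevant ones come from units, and determine these units. The second part is the following result.

\begin{thm}[Theorem \ref{thmModel}]
Let $x$ be as in Theorem \ref{thmIntro}. There is a formally smooth formal scheme $\cY$, flat over $\widehat{\bb^\Sigma}$ with reduced closed fibre, such that the completion of $\Xtri$ at $x$ agrees with $\cY\times_{\widehat{\bb^\Sigma}}\widehat\cX_w$ up to formally smooth morphisms. The variety $\Xtri$ is irreducible at $x$. If the Hodge-Tate weights are regular, it is normal and Cohen-Macaulay at $x$.
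\end{thm}

The outline of the proof is that of \cite[\S3]{bhs3}. At generic points $\cY\to\widehat{\bb^\Sigma}$ is formally smooth, and this is the step which breaks down in general. We replace it by a study of the closed fibre, which is a space of Weil-Deligne representations. The integer $c(x)$ measures the failure of transversality in the fibre product.

\subsubsection*{Notation}
We put $[i]:=\{1,\ldots,i\}$ and $b:=\dim\bb^\Sigma=[K:\Q_p]\,n(n+1)/2$. We enlarge $L$ freely, as this does not affect our statements. The category of finite local $L$-algebras with residue field $L$ is denoted $\mathcal C_L$. For a finite local $L$-algebra $A$, we write $\cR_A$ for the Robba ring of $K$ over $A$, and $(\varphi,\Gamma_K)$-modules over it are free. Those of rank one are the $\cR_A(\delta)$, for a unique continuous character $\delta\colon K^\times\to A^\times$ \cite[\S6.2]{kpx}. We put $z^{\mathbf k}:=\prod_\tau\tau(z)^{k_\tau}$. The cyclotomic character $\cyc$ has weight $1$. Uniformisers correspond to geometric Frobenius elements, so that $|\cdot|_K$ sends the latter to $q^{-1}$.

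\numberwithin{thm}{subsection}

\section{Flags stable under a triangular matrix}\label{secFlags}

This section is purely geometric. We compute the tangent spaces of the generic local model along its zero section.

\subsection{The varieties $\cX_w$}

Let $G=\GL_n$ over a field of characteristic $0$, with its upper triangular subgroup $B$ and diagonal torus $T$. Fix $J\subseteq[n]$ containing $n$. Let $P=P_J\supseteq B$ be the parabolic subgroup such that $G/P$ parametrises flags $(F_j)_{j\in J}$ with $\dim F_j=j$, and let $W_P$ be its Weyl group. A coset $u\in\cS_n/W_P$ defines sets $u[j]:=u([j])$ for $j\in J$, and a $T$-fixed point of $G/P$ which we also call $u$. Put
\[
C_u:=BuP/P,\quad Y_u:=\overline{C_u},\quad \lg(u):=\dim C_u,\quad \rk_{ij}(u):=|u[j]\cap[i]|.
\]
If $E_i$ is the span of the first $i$ basis vectors, then $\dim(E_i\cap F_j)=\rk_{ij}(u)$ on $C_u$. We have $v\preceq w$, that is $v\in Y_w$, if and only if $\rk_{ij}(v)\geq\rk_{ij}(w)$ for all $i\in[n]$ and $j\in J$. The varieties $Y_w$ are normal \cite[\S3.2]{bk}.

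Let $\bb_y\subseteq\bb$ be the stabiliser of a flag $y$. Let $\cX\subseteq G/P\times\bb$ be the closed subscheme on which $\psi F_j\subseteq F_j$ for all $j$, and let $\cX_w$ be the reduced closure of its part above $C_w$. The $\cX_w$ cover $\cX$.

\begin{lem}\label{lemXw}
\begin{enumerate}
\item The variety $\cX_w$ is geometrically integral and $\cX_w\to\bb$ is birational. On $\cX_w$, the characteristic polynomial of $\psi$ on $F_j$ is $\prod_{a\in w[j]}(X-\psi_{aa})$.
\item For $y\in Y_w$, the normalisation of $\cX_w$ has exactly one point above $(y,0)$, and it has the same residue field.
\end{enumerate}
\end{lem}

\begin{proof}
Above $C_w$ we have a $B$-homogeneous vector bundle whose fibre $\bb_w$ contains $\tf$. A matrix $\psi\in\bb$ with distinct eigenvalues is $B$-conjugate to a diagonal one, so it fixes exactly one point of $C_w$. This gives birationality. The formula for the characteristic polynomial holds above $w$, hence above $C_w$, hence on the closure.

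Above an affine open $\Spec A_0\subseteq Y_w$, we have $\cX_w=\Spec A$, where $A$ is a graded subring of a polynomial ring over $\operatorname{Frac}A_0$ with the same field of fractions. The normalisation $A'$ is again a graded subring of this polynomial ring. Its degree zero part is integral over $A_0$, hence equal to $A_0$. Its homogeneous elements of positive degree are integral over the ideal $A_{>0}$, so they vanish above the zero section. This proves (2).
\end{proof}

\begin{dfn}\label{dfnTight}
Let $v\preceq w$. A pair $(i,j)\in[n]\times J$ is \emph{tight} if $\rk_{ij}(v)=\rk_{ij}(w)$. For such a pair, put
\[
\mu_{ij}(\psi):=\sum_{a\in w[j]\cap[i]}\psi_{aa}-\sum_{a\in v[j]\cap[i]}\psi_{aa}\qquad(\psi\in\bb).
\]
Let $m(v,w)$ be the dimension of the span of these forms. For $y\in C_v$, let $\sfr_w(y)$ be their common kernel in $\bb_y$.
\end{dfn}

\begin{thm}\label{thmTangentXw}
For $v\preceq w$ and $y\in C_v$, we have $T_{\cX_w,(y,0)}=T_{Y_w,y}\oplus\sfr_w(y)$. This space has dimension $\dim\bb+\dim T_{Y_w,v}-\lg(v)-m(v,w)$.
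\end{thm}

By $B$-equivariance we may take $y=v$. Everything is then defined over $\Q$, so for the rest of the section we work over $\C$.

\subsection{Linear equations and logarithmic forms}

Write $p_I$ for Pl\"ucker coordinates. Let $\Omega_v\subseteq G/P$ be the affine space on which $p_{v[j]}(F_j)\neq0$ for all $j\in J$. Put $U:=\Omega_v\cap Y_w$ and $U^\circ:=\Omega_v\cap C_w$. The ideal of $\cX_w$ in $\cO(U\times\bb)$ is graded by the degree in $\psi$. It is zero in degree $0$, and in degree $1$ it is
\[
\cK:=\{\phi\colon U\to\bb^*\text{ regular}\mid\phi(y)(\bb_y)=0\text{ for all }y\in U^\circ\}.
\]
Therefore
\begin{equation}\label{eqTangentK}
T_{\cX_w,(v,0)}=T_{Y_w,v}\oplus\bigcap_{\phi\in\cK}\ker\phi(v).
\end{equation}
We regard each $\xi\in\bb$ as a vector field. Since $\bb/\bb_y=T_{C_w,y}$, an element $\phi\in\cK$ is the same as a regular $1$-form $\omega$ on $U^\circ$ such that all the functions $\omega(\xi)=\phi(\cdot)(\xi)$ extend to $U$.

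Represent $v$ by its shortest element. Choose a cocharacter $\lambda$ of $T$ which is negative on every root of $vBv^{-1}$. Then $\lambda(a)$ contracts $\Omega_v$ to $v$ as $a\to0$. We say that $\omega$ has \emph{$\lambda$-degree} $e$ if $\lambda(a)^*\omega=a^e\omega$. This defines a grading of $\cK$.

\begin{prop}\label{propLog}
For $f\in\cO(U^\circ)^\times$ we have $\dlog f\in\cK$. Every element of $\cK$ of $\lambda$-degree $0$ is a linear combination of such forms, and every element of negative $\lambda$-degree is zero.
\end{prop}

We use the following case of the extension theorem of Greb-Kebekus-Kov\'acs-Peternell \cite[Thm.\ 1.5]{gkkp}. Let $(X,D)$ be a quasi-projective log canonical pair with $D$ reduced and $X\setminus D$ smooth. If a regular $1$-form on $X\setminus D$ has logarithmic poles at the generic points of $D$, then it has logarithmic poles along the preimage of $D$ on any log resolution.

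\begin{proof}
The components of $U\setminus U^\circ$ come from $B$-stable subvarieties, so each $\xi\in\bb$ is tangent to them. Hence $\xi(f)/f$ is regular in codimension one on the normal variety $U$. This proves the first claim.

Let $Y'\subseteq G/B$ be the Schubert variety of the shortest representative of $w$, and let $\pi\colon Z\to Y'$ be a Bott-Samelson resolution. The maps $Z\to Y'\to Y_w$ are $B$-equivariant and are isomorphisms above $C_w$. Let $\partial Y'$ and $\partial Z$ be the complements of $C_w$. The divisor $\partial Z$ has simple normal crossings, and $K_Z+\partial Z$ is linearly equivalent to the pull-back of a Cartier divisor on $Y'$ \cite[Prop.\ 2.2.2]{bk}. It follows that $K_{Y'}+\partial Y'$ is Cartier with pull-back $K_Z+\partial Z$. Thus $(Y',\partial Y')$ is log canonical.

Let $D$ be a component of $\partial Y'$ and $u$ the $T$-fixed point of its open orbit. Since $Y'$ is normal, it is smooth along this orbit. The fields $\xi\in\bb$ are sections of the logarithmic tangent bundle there, and they generate it at $u$. Indeed they span $T_{D,u}$, and $\tf$ supplies the remaining generator because it acts on the normal line by a root. By equivariance they generate it along the whole orbit. Hence any $\omega\in\cK$ has logarithmic poles at the generic points of $\partial Y'$ above $U$. By the extension theorem, $\omega$ is a logarithmic form on the preimage $\widetilde U\subseteq Z$ of $U$, since $\widetilde U$ is dominated by a log resolution.

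The cocharacter $\lambda$ is regular, so its fixed points on $Z$ are the finitely many $T$-fixed points. Let $z_0$ be the one which attracts a dense open subset. It lies above $v$. The standard chart of $Z$ centred at $z_0$ is an affine space whose coordinates $z_1,\ldots,z_\ell$ are $T$-eigenfunctions, and in which $\partial Z$ is a union of hyperplanes $z_i=0$, $i\in I$. All the $z_i$ have positive $\lambda$-degree, so the chart lies in $\widetilde U$. There we can write
\[
\omega=\sum_{i\in I}a_i\dlog z_i+\sum_{i\notin I}a_i\,dz_i
\]
with polynomials $a_i$. This vanishes if $\omega$ has negative degree. In degree $0$ it reduces to $\sum_{i\in I}a_i\dlog z_i$ with $a_i\in\C$. Rewrite this as $\sum_lc_l\dlog f_l$, where the $c_l\in\C$ are linearly independent over $\Q$ and the $f_l$ are Laurent monomials. The residue $\sum_lc_l\operatorname{ord}(f_l)$ along any prime divisor of $U^\circ$ is zero. Hence each $f_l$ is a unit on $U^\circ$.
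\end{proof}

\subsection{Units}

Let $(i,j)$ be tight. On $U$, the space $E_i\cap F_j$ has dimension at least $\rk_{ij}(w)$, and it projects injectively to the coordinates indexed by $v[j]\cap[i]$. So this projection is bijective and $E_i\cap F_j$ is a vector bundle on $U$. The function
\[
f_{ij}:=\frac{p_{w[j]\cap[i]}(E_i\cap F_j)}{p_{v[j]\cap[i]}(E_i\cap F_j)}
\]
is regular on $U$, invertible on $U^\circ$, and of weight $\mu_{ij}$ under $T$. The pairs $(n,j)$ are always tight, and we put $f_j:=f_{nj}$. Expanding block triangular minors gives
\begin{equation}\label{eqQuotient}
\frac{f_j}{f_{ij}}=\pm\frac{p_{w[j]\setminus[i]}((F_j+E_i)/E_i)}{p_{v[j]\setminus[i]}((F_j+E_i)/E_i)}.
\end{equation}
By convention $(i,0)$ is tight and $f_{i0}=f_0=1$.

\begin{lem}\label{lemNeighbours}
Let $P=B$ and let $0\leq j'<j<j''\leq n$ satisfy $v(j'+1)<\ldots<v(j'')$. Let $(i,j)$ be tight. At least one of the following cases occurs.
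\begin{enumerate}
\item If $v(j+1)>i$, then $(i,j'')$ is tight and $f_{ij}=f_{ij''}$.
\item If $v(j)\leq i$, then $(i,j')$ is tight and $f_j/f_{ij}=\pm f_{j'}/f_{ij'}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, $\rk_{ij''}(v)=\rk_{ij}(v)=\rk_{ij}(w)\leq\rk_{ij''}(w)\leq\rk_{ij''}(v)$. So these integers are equal, $E_i\cap F_j=E_i\cap F_{j''}$ on $U$, and the index sets defining the two functions agree. In the second case, the same argument applied to $j-\rk_{ij}$ shows that $(i,j')$ is tight and that $F_j+E_i=F_{j'}+E_i$. We conclude by \eqref{eqQuotient}.
\end{proof}

\begin{prop}\label{propUnits}
The group $\cO(U^\circ)^\times$ is generated by $\C^\times$ and the $f_{ij}$ with $(i,j)\in[n]\times J$ tight.
\end{prop}

The induction below parallels the recursion for the Kazhdan-Lusztig $d$-invariant, which counts the frozen variables of an open Richardson variety (see \cite{bgl}).

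\begin{proof}
Write $\Lambda_J$ for the group generated by these functions. It depends only on the cosets of $v$ and $w$ modulo $W_{P_J}$.

We first treat $P=B$ by induction on $\lg(w)$, the case $w=1$ being trivial. Choose $s=(j\ j+1)$ with $ws\prec w$. Put $J':=[n]\setminus\{j\}$ and let $\pi\colon G/B\to G/P_{J'}$ be the projection. Let $\bar U^\circ\subseteq\bar U$ be the analogues of $U^\circ\subseteq U$ in $G/P_{J'}$. The map $U^\circ\to\bar U^\circ$ is smooth and surjective. Each fibre is a projective line minus the zeros of the linear forms $p_{v[j]}$ and $p_{w[j]}$. Hence every unit on $U^\circ$ is a power of $f_j$ times the pull-back of a unit $g$ on $\bar U^\circ$. It suffices to show that $g\in\Lambda_{J'}$.

Let $v_0$ be the shorter of $v$ and $vs$, so that $v_0\preceq ws$. The variety $Y_{ws}$ maps birationally to $\pi(Y_w)$, and $g$ pulls back to a unit on $\pi^{-1}(\bar U)\cap C_{ws}$, which contains $\Omega_{v_0}\cap C_{ws}$. Apply the induction hypothesis to $(v_0,ws)$, and Lemma \ref{lemNeighbours} with $j'=j-1$ and $j''=j+1$. After dividing $g$ by an element of $\Lambda_{J'}$, we get $g=f^a$ on $Y_{ws}$, where $a\in\Z$ and $f=p_{ws[j]}/p_{v_0[j]}$.

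Suppose that $v_0s\not\preceq ws$. Then $\rk_{ij}(v_0s)<\rk_{ij}(ws)\leq\rk_{ij}(v_0)$ for some $i$. This forces $(i,j)$ to be tight for $(v_0,ws)$, and $v_0(j)\leq i<v_0(j+1)$. Both cases of Lemma \ref{lemNeighbours} apply, so $f=\pm f_{i,j+1}f_{j-1}/f_{i,j-1}\in\Lambda_{J'}$.

Suppose that $v_0s\preceq ws$. Then $p_{v_0[j]}$ vanishes on a prime divisor $D\subset Y_{ws}$ through $v_0s$. This $D$ is not a Schubert variety, since otherwise it would contain $v_0$, where $p_{v_0[j]}\neq0$. So $D$ meets $\pi^{-1}(\bar U)\cap C_{ws}$, where $g$ and $p_{ws[j]}$ are invertible. Hence $a=0$. This finishes the induction.

For general $P$, represent $v$ by its shortest element and $w$ by its longest. Let $g\in\cO(U^\circ)^\times$. We use the case already treated, and Lemma \ref{lemNeighbours} with $j',j''$ consecutive in $J\cup\{0\}$. After dividing $g$ by an element of $\Lambda_J$, its pull-back to $G/B$ becomes $\prod_{j\notin J}f_j^{a_j}$. For $j\notin J$, consider the Schubert divisor of $w\cdot(j\ j+1)$. It contains $v$ and surjects onto $Y_w\subseteq G/P$, so $g$ has order $0$ along it. The function $f_j$ vanishes along it, while the $f_l$ with $l\neq j$ have order $0$. Hence $a_j=0$.
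\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTangentXw}]
The intersection in \eqref{eqTangentK} lies in $\bb_v$ because $\cX_w\subseteq\cX$. As $v$ is the shortest representative, $\bb_v$ is the sum of $\tf$ and of root spaces on which $\lambda$ is negative. If $\phi\in\cK$ has $\lambda$-degree $e$, then $\phi(v)$ vanishes on every $\lambda$-weight space of $\bb$ of weight different from $e$. By Proposition \ref{propLog}, all the $\phi(v)$ therefore kill these root spaces, and only elements of degree $0$ contribute on $\tf$. By Propositions \ref{propLog} and \ref{propUnits}, those elements are spanned by the $\dlog f_{ij}$, which restrict to $\mu_{ij}$ on $\tf$. So the intersection is $\sfr_w(v)$. Finally $\dim\bb_v=\dim\bb-\lg(v)$.
\end{proof}

\section{De Rham trianguline representations}\label{secdR}

In this section we separate a de Rham $(\varphi,\Gamma_K)$-module into its Hodge filtration and a module of weight zero. We then study the triangular deformations of the latter.

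\subsection{Modules of weight zero}

Let $A$ be a finite local $L$-algebra. A $(\varphi,\Gamma_K)$-module $D$ over $\cR_A$ has \emph{integral weights} (resp.\ \emph{weight zero}) if the Sen weights of $D/\mathfrak m_AD$ are integers (resp.\ zero). A \emph{lattice} of $D[1/t]$ is a $(\varphi,\Gamma_K)$-module $D'\subset D[1/t]$ over $\cR_A$ with $D'[1/t]=D[1/t]$. The next statement collects results of \cite{fontaine} and \cite{bergerB}. See \cite[\S\S3.1--3.3, 3.5, 3.7]{bhs3} for the version with coefficients; no genericity is involved.

\begin{thm}[Fontaine, Berger]\label{thmPdR}
There is an exact faithful tensor functor $D\mapsto(\DpdR(D),\nu)$ from modules with integral weights to free $K\otimes_{\Q_p}A$-modules with a nilpotent endomorphism. It preserves ranks, commutes with base change in $A$, and depends only on $D[1/t]$. Moreover:
\begin{enumerate}
\item $D$ is de Rham if and only if $\nu=0$, and then $\DpdR(D)=\DdR(D)$.
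\item Taking the Hodge filtration gives a bijection from the lattices of $D[1/t]$ to the finite $\nu$-stable filtrations of $\DpdR(D)$ by direct summands.
\item With a suitable choice of sign for $\nu$, the Sen polynomial of $D$ is the product over $h\in\Z$ of the characteristic polynomials of $h+\nu$ on $\gr^{-h}\DpdR(D)$.
\end{enumerate}
\end{thm}

In particular $D[1/t]$ has a unique lattice $\Delta(D)$ of weight zero, which corresponds to the trivial filtration. Giving $D$ amounts to giving $\Delta(D)$ and a $\nu$-stable filtration. Saturated submodules and torsion-free quotients of a module of weight zero have weight zero, so $\Delta$ is exact as a functor of $D[1/t]$.

Fix a finite Galois extension $K'/K$ which is split by $L$, with inertia group $I_{K'}$. The following is \cite[Th\'eor\`eme A]{bergerA} for trivial filtrations, combined with \cite[Prop.\ 4.1]{bs}.

\begin{thm}[Berger, Fontaine]\label{thmWD}
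There is an exact tensor equivalence $\WD$ from de Rham modules of weight zero over $\cR_A$ which are semistable over $K'$, to Weil-Deligne representations on finite free $A$-modules which are trivial on $I_{K'}$. It sends $\cR_A(\chi)$ to $\chi$. For each $\tau\in\Sigma$ there is an isomorphism of tensor functors $\DdR(-)_\tau\simeq\WD(-)$ on underlying $A$-modules.
\end{thm}

We fix these isomorphisms. A de Rham extension of modules which are semistable over $K'$ is again semistable over $K'$, since $I_{K'}$ acts unipotently through a finite quotient.

Let $\cN$ be a module over $\cR_L$ as in Theorem \ref{thmWD}, and put $M:=\WD(\cN)$. Given an extension of $\cR_L$ by $\cN$, apply $\nu$ to a lift of $1\in\DpdR(\cR_L)$. This defines a linear map
\[
\partial\colon H^1(\cN)\to\DdR(\cN)=M^\Sigma,
\]
which is functorial in $\cN$. We write $h^i$ for $\dim_LH^i(\cN)$.

\begin{lem}\label{lemPartial}
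\begin{enumerate}
\item We have $h^2=0$ and $h^1-h^0=\dim M^\Sigma$.
\item There are constants $\kappa_\tau\in L^\times$ such that the linear forms vanishing on the image of $\partial$ are exactly the forms $(u_\tau)\mapsto\sum_\tau\kappa_\tau\theta(u_\tau)$ with $\theta\in\Hom_{\WD}(M,|\cdot|_K)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{liu}, $H^2(\cN)$ is dual to $H^0(\cN^\vee(\cyc))$. This space embeds in $\Fil^0\DdR(\cN^\vee(\cyc))=0$. The Euler characteristic formula of \cite{liu} then gives (1).

The kernel of $\partial$ consists of the de Rham extensions, so it is $\operatorname{Ext}^1_{\WD}(1,M)$. Let $M^I$ be the inertia invariants, $\Phi$ a geometric Frobenius and $N$ the monodromy, so that $N\Phi=q\Phi N$. Then $\ker\partial$ is the middle cohomology of
\[
M^I\xrightarrow{\ (\Phi-1,\,N)\ }M^I\oplus M^I\xrightarrow{\ (N,\,1-q\Phi)\ }M^I.
\]
The kernel of the first map has dimension $h^0$, and the cokernel of the second is dual to $\Hom_{\WD}(M,|\cdot|_K)$. Together with (1), this shows that the image of $\partial$ has codimension $\dim\Hom_{\WD}(M,|\cdot|_K)$.

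Apply this to $\cR_L(|\cdot|_K)=t^{-1}\cR_L(\cyc)$, which is defined with $\Q_p$-coefficients. In this case the image of $\partial$ is the extension to $L$ of a $\Q_p$-hyperplane of $K$. Such a hyperplane is the kernel of $\operatorname{tr}_{K/\Q_p}(a\,\cdot)$ for some $a\in K^\times$. So the image is the kernel of a form on $L^\Sigma$ whose coefficients $\kappa_\tau$ are all nonzero. For general $\cN$, functoriality shows that the forms in (2) vanish on the image of $\partial$. They depend injectively on $\theta$, so there are no others by the dimension count.
\end{proof}

\subsection{Refinements of Weil-Deligne representations}

Let $V$ be a Weil-Deligne representation of dimension $n$ over $L$, trivial on $I_{K'}$. A \emph{refinement} of $V\otimes_LA$ is a stable complete flag. It has \emph{type} $\underline\chi=(\chi_1,\ldots,\chi_n)$ if its graded pieces are the $\chi_i\otimes_LA$.

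\begin{dfn}\label{dfnUnique}
A refinement $V_\bullet$ of type $\underline\chi$ is \emph{unique} if, for every finite local $L$-algebra $A$, the only refinement of $V\otimes_LA$ of type $\underline\chi$ is $V_\bullet\otimes_LA$.
\end{dfn}

\begin{lem}\label{lemFinite}
If $V$ has finitely many refinements, for instance if the $\chi_i$ are distinct, then $V_\bullet$ is unique. If $V$ is unramified with $N=0$, then $V_\bullet$ is unique if and only if Frobenius has one Jordan block for each eigenvalue.
\end{lem}

\begin{proof}
Every stable line in $V/V_{i-1}$ extends to a refinement. So finiteness implies that $\Hom_{\WD}(\chi_i,V/V_{i-1})$ has dimension one for all $i$, and uniqueness follows by induction on $i$. In the unramified case with $N=0$, a refinement of a given type is a choice of stable flag in each generalised eigenspace. This gives the last claim.
\end{proof}

Let $\cW$ be the scheme of upper triangular Weil-Deligne representations of dimension $n$ which are trivial on $I_{K'}$. A basis adapted to $V_\bullet$ gives a point of $\cW$. Compare \cite[\S2]{hel23} for the geometry of such schemes.

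\begin{prop}\label{propW}
If $V_\bullet$ is unique, then $\cW$ is reduced of dimension $\dim B$ at this point.
\end{prop}

\begin{proof}
Inertia acts through a finite group, so we may assume that it acts diagonally. Its centraliser $H$ is a product of general linear groups. Put $B_H:=B\cap H$, and let $\mathfrak n_H$ be the Lie algebra of its unipotent radical. Representations of a finite group deform only by conjugation, and the diagonal characters of inertia extend to the Weil group. So near our point $\cW=B\times^{B_H}\cV$, where
\[
\cV:=\{(\Phi,N)\in B_H\times\mathfrak n_H\mid N\Phi=q\Phi N\}.
\]
We must show that $\cV$ is reduced of dimension $\dim B_H$ at the point. It is defined by $\dim\mathfrak n_H$ equations, so all its components have dimension at least $\dim B_H$.

Let $\cV_H\subseteq H\times\operatorname{Lie}H$ be defined by the same equation. Stratify it by the nilpotent orbit of $N$. For fixed $N$, the possible $\Phi$ form a coset of the connected centraliser of $N$. So each stratum is irreducible of dimension $\dim H$. Each stratum contains a point where $\Phi$ has distinct eigenvalues, obtained by scaling $\Phi$ separately on the Jordan blocks of $N$.

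By uniqueness of $V_\bullet$, our point is isolated in its fibre under $H\times^{B_H}\cV\to\cV_H$. Hence every component of $H\times^{B_H}\cV$ through it has dimension exactly $\dim H$ and dominates a stratum. Thus $\cV$ is a local complete intersection of dimension $\dim B_H$ at our point, and $\Phi$ generically has distinct eigenvalues on each component through it.

It remains to check reducedness where $\Phi$ has distinct eigenvalues. There we can conjugate $\Phi$ into $T$, and the equations become $(q\Phi_{ii}/\Phi_{jj}-1)N_{ij}=0$. At a given point, the pairs $(i,j)$ with $q\Phi_{ii}=\Phi_{jj}$ are the edges of a disjoint union of paths. The corresponding functions $q\Phi_{ii}/\Phi_{jj}-1$ are therefore part of a system of local coordinates. So $\cV$ is \'etale locally a product of nodes and a smooth variety, and is reduced.
\end{proof}

\subsection{Triangular deformations in weight zero}\label{ssecY}

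Let $\Delta$ be the module of weight zero with $\WD(\Delta)=V$. A refinement $V_\bullet$ of type $\underline\chi$ corresponds to a triangulation $\Delta_\bullet$ of parameter $\underline\chi$. A basis adapted to $V_\bullet$ gives a basis $\beta$ of $\DdR(\Delta)=V^\Sigma$ over $K\otimes_{\Q_p}L$.

For $A\in\mathcal C_L$, let $\cY(A)$ be the set of isomorphism classes of deformations $(\Delta_A,\Delta_{A,\bullet},\beta_A)$ of $(\Delta,\Delta_\bullet,\beta)$. Here $\Delta_{A,\bullet}$ is a triangulation and $\beta_A$ is a basis of $\DpdR(\Delta_A)$ adapted to the flag $\DpdR(\Delta_{A,\bullet})$. The matrix of $\nu$ in this basis defines a morphism $\psi\colon\cY\to\widehat{\bb^\Sigma}$ to the completion of $\bb^\Sigma$ at $0$.

\begin{prop}\label{propY}
\begin{enumerate}
\item The functor $\cY$ is pro-represented by a power series ring $S$ in $2b$ variables over $L$.
\item The annihilator of the image of $d\psi$ consists of the forms $(u_\tau)\mapsto\sum_\tau\kappa_\tau\theta(u_\tau)$ with $\theta\in\Hom_{\WD}(\bb,|\cdot|_K)$.
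\item If $V_\bullet$ is unique, then $\psi$ is flat and its closed fibre is reduced.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\DpdR$ is faithful, the triples have no nontrivial automorphisms. Gluing of free modules then shows that $\cY(A'\times_AA'')=\cY(A')\times_{\cY(A)}\cY(A'')$ whenever $A''\to A$ is surjective.

Let $\cN\subseteq\Delta\otimes\Delta^\vee$ be the module of endomorphisms preserving $\Delta_\bullet$, so that $\WD(\cN)=\bb$. First order deformations of $(\Delta,\Delta_\bullet)$ are classified by $H^1(\cN)$ (see \cite[\S3]{chenevier}). For each of them, the lifts of $\beta$ form a torsor under $\bb^\Sigma$, on which the automorphism group $H^0(\cN)$ acts freely. By Lemma \ref{lemPartial}(1), the tangent space of $\cY$ has dimension $h^1-h^0+b=2b$. So $\cY$ is pro-representable by Schlessinger's criterion.

To lift a point along a surjection $A'\to A$, first lift its parameter $\underline\chi_A$. Then lift successively the extension classes in $H^1(\Delta_{A,i-1}(\chi_{A,i}^{-1}))$, and finally lift $\beta_A$. The obstructions lie in the $H^2$ of iterated extensions of the modules $\cR_L(\chi_j\chi_i^{-1})$, which vanish by Lemma \ref{lemPartial}(1). This proves (1).

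Since $\nu=0$ at the closed point, $d\psi$ is the surjection onto $H^1(\cN)$ followed by $\partial$. So (2) follows from Lemma \ref{lemPartial}(2).

The closed fibre of $\psi$ parametrises the triples with $\Delta_A$ de Rham. By Theorem \ref{thmWD}, these are the deformations of $(V,V_\bullet)$ together with one adapted basis for each $\tau$. So the fibre is a completion of $\cW\times B^{|\Sigma|-1}$. By Proposition \ref{propW}, it is reduced of dimension $b$. The source and target of $\psi$ are regular of dimensions $2b$ and $b$, hence $\psi$ is flat.
\end{proof}

\section{Tangent spaces on the trianguline variety}

In this section we state the main theorem with some consequences, construct the local model, and deduce the theorem from it.

\subsection{Uniquely refined points}\label{ssecStatement}

Let $\mathfrak X_{\bar r}$ be the rigid space of framed deformations of $\bar r$, and $\mathcal T$ the space of continuous characters of $K^\times$. We take $\Xtri\subseteq\mathfrak X_{\bar r}\times\mathcal T^n$ as defined in \cite[\S2.2]{bhs1}, and use the following facts.

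\begin{thm}[Breuil-Hellmann-Schraen, Kedlaya-Pottharst-Xiao]\label{thmXtri}
\leavevmode
\begin{enumerate}
\item The space $\Xtri$ is reduced and equidimensional of dimension $n^2+b$.
\item On $\Xtri$, the $\tau$-Sen polynomial of $r$ is $\prod_i(X-\wt_\tau\delta_i)$.
\item There is a proper birational morphism $f\colon X'\to\Xtri$ such that, for every point of $X'$ with values in a finite local $L$-algebra $A$, the module $\Drig(r_A)[1/t]$ has a filtration with successive graded pieces $\cR_A(\delta_{A,i})[1/t]$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Th\'eor\`eme 2.6]{bhs1}. Part (2) holds on the dense set of points where $\underline\delta$ is the parameter of a triangulation, hence everywhere. Part (3) follows from \cite[Cor.\ 6.3.10]{kpx} by inverting $t$.
\end{proof}

Let $x=(r,\underline\delta)\in\Xtri(L)$ with $r$ de Rham. By (2), $\delta_i=z^{\mathbf k_i}\chi_i$ with $\chi_i$ smooth. Choose $K'$ over which $r$ is semistable, and put $\Delta:=\Delta(\Drig(r))$ and $V:=\WD(\Delta)$. By (3), after enlarging $L$, the representation $V$ has a refinement $V_\bullet$ of type $\underline\chi$. We say that $x$ is \emph{uniquely refined} if $V_\bullet$ is unique. Triangulations of $r$ correspond to refinements of $V$, so Lemma \ref{lemFinite} gives the criteria stated in the introduction.

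Fix a basis adapted to $V_\bullet$. For $\tau\in\Sigma$, let $J_\tau$ consist of $n$ and of the $j$ with $h_{\tau,j}<h_{\tau,j+1}$. The spaces $F_j=\Fil^{-h_{\tau,j}}\DdR(r)_\tau$, for $j\in J_\tau$, define a point $y_\tau\in G/P_{J_\tau}$. Define cosets $w_{\sat,\tau}$ and $w_\tau$ by $y_\tau\in C_{w_{\sat,\tau}}$ and $k_{\tau,i}=h_{\tau,w_\tau^{-1}(i)}$. With the notation of Definition \ref{dfnTight}, put $m_\tau:=m(w_{\sat,\tau},w_\tau)$ and $\sfr_\tau:=\sfr_{w_\tau}(y_\tau)$, and define $c(x)$ by \eqref{eqc}.

\begin{thm}\label{thmMain}
If $x$ is uniquely refined, then $w_{\sat,\tau}\preceq w_\tau$ for all $\tau$, and
\[
\dim T_{\Xtri,x}=\dim\Xtri+\sum_{\tau\in\Sigma}\Big(\dim T_{Y_{w_\tau},w_{\sat,\tau}}-\lg(w_{\sat,\tau})-m_\tau\Big)+c(x).
\]
\end{thm}

\begin{cor}
A uniquely refined de Rham point $x$ is smooth if and only if $c(x)=0$ and, for all $\tau$, the variety $Y_{w_\tau}$ is smooth at $w_{\sat,\tau}$ and $m_\tau=\lg(w_\tau)-\lg(w_{\sat,\tau})$.
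\end{cor}

\begin{proof}
For $y\in C_v$, the fibre of $\cX_w\to Y_w$ above $y$ is a cone of dimension at least $\dim\bb-\lg(w)$. Its tangent space at $0$ lies in $\sfr_w(y)$, so $m(v,w)\leq\lg(w)-\lg(v)$. Thus $\dim T_{\Xtri,x}-\dim\Xtri$ is the sum of the nonnegative integers $c(x)$, $\dim T_{Y_{w_\tau},w_{\sat,\tau}}-\lg(w_\tau)$ and $\lg(w_\tau)-\lg(w_{\sat,\tau})-m_\tau$.
\end{proof}

The next two propositions make $c(x)$ explicit and compare $m_\tau$ with \eqref{eqBHS}.

\begin{prop}\label{propExplicit}
Assume that the $\chi_i$ are distinct, and use a basis of eigenvectors for the Weil group. Let $\mathcal E$ be the set of pairs $i<j$ with $\chi_i=\chi_j|\cdot|_K$ and $N_{ij}=0$. Then $c(x)$ is the codimension of the image of
\[
\sum_\tau\sfr_\tau\to L^{\mathcal E},\qquad\psi\mapsto(\psi_{ij})_{(i,j)\in\mathcal E}.
\]
In particular $c(x)=0$ at generic points, and at points where $N$ has rank $n-1$.
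\end{prop}

\begin{proof}
The maps $\bb\to|\cdot|_K$ which are equivariant for the Weil group are the $\psi\mapsto\sum a_{ij}\psi_{ij}$, summed over the pairs $i<j$ with $\chi_i=\chi_j|\cdot|_K$. For such a pair, $[N,\psi]_{ij}=N_{ij}(\psi_{jj}-\psi_{ii})$. These pairs form a disjoint union of paths, so the forms $\psi_{jj}-\psi_{ii}$ are independent. Hence the map kills $[N,\bb]$ if and only if $a_{ij}N_{ij}=0$ for all $(i,j)$.
\end{proof}

Recall from \cite{mow1} that a pair $v\preceq w$ in $\cS_n$ is \emph{good} if one can pass from $v$ to $w$ by a Bruhat-increasing chain of left multiplications by transpositions, each supported in a cycle of $wv^{-1}$.

\begin{prop}
For $P=B$ we have $m(v,w)\geq d_{wv^{-1}}$, with equality if $(v,w)$ is good.
\end{prop}

\begin{proof}
The forms $\mu_{nj}$ span the same space as the $\psi_{w(j)w(j)}-\psi_{v(j)v(j)}$. This is the annihilator in $\tf^*$ of the diagonal matrices which are constant on each cycle of $wv^{-1}$, and it has dimension $d_{wv^{-1}}$. So the inequality holds. It is an equality if and only if $|v[j]\cap[i]\cap O|=|w[j]\cap[i]\cap O|$ for every tight $(i,j)$ and every cycle $O$. Along a chain as above, none of the integers $|u[j]\cap[i]\cap O|$ increases. For a tight pair their sum over $O$ is the same at both ends, so each of them is constant.
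\end{proof}

\begin{ex}
Let $K=\Q_p$, and in each case let $\bar r$ be a reduction of $r$. In (1) to (3), $w$ is the longest element, so the point lies on $\Xtri$ by \cite[\S2.2]{bhs2}. In these three cases the right-hand side of \eqref{eqBHS} equals $\dim\Xtri$.
\begin{enumerate}
\item Let $r$ be a crystalline extension of $1$ by $\cyc$, and let $\underline\delta=(\cyc,1)$. The Hodge line is spanned by $e_2+\mathcal Le_1$, where $\mathcal L=0$ if and only if $r$ splits. We have $\mathcal E=\{(1,2)\}$, and $\sfr$ is defined by $\psi_{12}=\mathcal L(\psi_{22}-\psi_{11})$. So $x$ is singular if and only if $r$ splits, although $\underline\delta$ and $w_\sat$ do not depend on $\mathcal L$.
\item Add to this $r$ a crystalline character of weight $2$ with general Frobenius eigenvalue, placed last in the refinement. Then $w_\sat=[213]$, and the diagonal entries of any $\psi\in\sfr$ are equal. So $\psi_{12}$ vanishes on $\sfr$, and $\dim T_{\Xtri,x}=\dim\Xtri+1$ for every $\mathcal L$.
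\item For $r=\cyc^{n-1}\oplus\ldots\oplus\cyc\oplus1$ and $\underline\delta=(\cyc^{n-1},\ldots,1)$, we have $\sfr=\tf$ and $\dim T_{\Xtri,x}=\dim\Xtri+n-1$.
\item Let $r$ be a generic sum of four crystalline characters with distinct weights, ordered so that $w_\sat=[1324]$. The point with $w=[4231]$ lies on $\Xtri$ by \cite[Thm.\ 4.2.3]{bhs3}. This is the pair for which \cite{mow2} first disproves \cite[Conj.\ 2.3.7]{bhs3}. The pair $(2,2)$ is tight with $\mu_{22}=\psi_{22}-\psi_{11}$, so $m=3$, whereas $d_{ww_\sat^{-1}}=2$. Thus \eqref{eqBHS} is strict.
\end{enumerate}
\end{ex}

\subsection{The local model}

From now on $x$ is uniquely refined. We write $\cX$ and $\cX_u$ for the products over $\tau$ of the schemes of \S\ref{secFlags} attached to the $J_\tau$, and we complete them at $(y,0)$, where $y=(y_\tau)$. With $\cY$ as in \S\ref{ssecY}, put
\[
\cZ:=\cY\times_{\widehat{\bb^\Sigma}}\widehat\cX,\qquad\cZ_u:=\cY\times_{\widehat{\bb^\Sigma}}\widehat\cX_u\quad\text{for }y\in Y_u.
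\]

\begin{lem}\label{lemDomain}
The ring $\cO(\cZ_u)$ is a domain of dimension $2b$. It is normal and Cohen-Macaulay if $\cX_u$ is.
\end{lem}

\begin{proof}
This ring is the completed local ring of the excellent scheme $\Spec S\times_{\bb^\Sigma}\cX_u$ at a closed point. By Proposition \ref{propY}, that scheme is flat over $\cX_u$ with Cohen-Macaulay fibres. This gives the dimension and the Cohen-Macaulay assertion. By flatness and Lemma \ref{lemXw}(2), the ring embeds in the analogous local ring for the normalisation $\cX'_u$ of $\cX_u$. So it suffices to show that $Q:=\Spec S\times_{\bb^\Sigma}\cX'_u$ is normal.

A flat local homomorphism of excellent local rings with geometrically reduced closed fibre has geometrically reduced fibres (\cite[Thm.\ 2.4]{nishimura}; see also \cite{murayama}). Hence all fibres of $Q\to\cX'_u$ are reduced and Cohen-Macaulay, and $Q$ satisfies Serre's condition $(S_2)$.

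Consider a point of $Q$ of codimension at most one. If it lies above the generic point of $\cX'_u$, its local ring is a localisation of $S$, because $\cX'_u\to\bb^\Sigma$ is birational. Otherwise it is a generic point of a reduced fibre above a point of codimension one, and a uniformiser of the base generates its maximal ideal. In both cases the local ring is regular. So $Q$ is normal.
\end{proof}

For $A\in\mathcal C_L$, let $\cD(A)$ be the set of pairs $(r_A,\Delta_{A,\bullet})$, where $r_A\colon\mathcal G_K\to\GL_n(A)$ lifts $r$ and $\Delta_{A,\bullet}$ is a triangulation of $\Delta(\Drig(r_A))$ lifting $\Delta_\bullet$. If its parameter is $\underline\chi_A$, we put $\delta_{A,i}:=z^{\mathbf k_i}\chi_{A,i}$.

\begin{lem}\label{lemD}
The map $(r_A,\Delta_{A,\bullet})\mapsto(r_A,\underline\delta_A)$ identifies $\cD$ with a closed formal subscheme of the completion of $\mathfrak X_{\bar r}\times\mathcal T^n$ at $x$. It contains the completion of $\Xtri$.
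\end{lem}

\begin{proof}
Flags glue, so $\cD$ commutes with fibre products along surjections. A tangent vector with $r_A$ and $\underline\delta_A$ constant gives a refinement of type $\underline\chi$ of $V\otimes_LL[\varepsilon]/(\varepsilon^2)$, which is constant by uniqueness. So the map is injective on tangent spaces. By Schlessinger's criterion $\cD$ is pro-representable, and the map is a closed immersion. Let $\mathfrak a$ be its ideal.

Take $f$ as in Theorem \ref{thmXtri}(3). The map $\cO_{\Xtri}\to f_*\cO_{X'}$ is injective, as $\Xtri$ is reduced and $f$ is surjective. By the theorem on formal functions, $\widehat\cO_{\Xtri,x}$ embeds in the product of the $\widehat\cO_{X',x'}$ for $x'\in f^{-1}(x)$. So it is enough to show that $\mathfrak a$ vanishes in every artinian quotient $A$ of such a ring.

Let $L'$ be the residue field of $A$. Intersecting the filtration of Theorem \ref{thmXtri}(3) with $\Delta(\Drig(r_A))$ gives a triangulation of parameter $(z^{-\mathbf k_i}\delta_{A,i})_i$. Its reduction is $\Delta_\bullet\otimes_LL'$ by uniqueness. Hence it descends by gluing to $A_0:=A\times_{L'}L\in\mathcal C_L$, over which $r_A$ and $\underline\delta_A$ are defined. Thus $(r_A,\underline\delta_A)$ comes from $\cD(A_0)$, and $\mathfrak a$ vanishes in $A$.
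\end{proof}

\begin{thm}\label{thmModel}
We have $y\in Y_w$, and there is an isomorphism
\[
\widehat\cO_{\Xtri,x}[[u_1,\ldots,u_b]]\simeq\cO(\cZ_w)[[u'_1,\ldots,u'_{n^2}]].
\]
In particular $\widehat\cO_{\Xtri,x}$ is a domain. It is normal and Cohen-Macaulay if the Hodge-Tate weights of $r$ are regular.
\end{thm}

\begin{proof}
Let $\cD^\square$ parametrise the points of $\cD$ together with an adapted basis $\beta_A$ lifting $\beta$. It is formally smooth over $\cD$ of relative dimension $b$. Let $R$ be its ring.

By Theorem \ref{thmPdR}(2), $\cZ$ parametrises the deformations $D_A$ of $\Drig(r)$ equipped with a triangulation of $\Delta(D_A)$ and an adapted basis, lifting $\Delta_\bullet$ and $\beta$. Such a $D_A$ is an iterated extension of \'etale modules, so it comes from a Galois representation on a free $A$-module (see \cite[\S3.6]{bhs3}). A point of $\cD^\square$ is the same as a point of $\cZ$ together with a basis of this representation lifting the given one. Hence $R\simeq\cO(\cZ)[[u'_1,\ldots,u'_{n^2}]]$. By Lemma \ref{lemDomain}, $\Spec R$ is covered by the spectra of the domains $R_u:=\cO(\cZ_u)[[u'_1,\ldots,u'_{n^2}]]$, for $y\in Y_u$. They all have dimension $n^2+2b$.

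By Lemma \ref{lemD}, pulling back the completion of $\Xtri$ to $\cD^\square$ gives a quotient $R_x\simeq\widehat\cO_{\Xtri,x}[[u_1,\ldots,u_b]]$ of $R$. By Theorem \ref{thmXtri}(1) and excellence, $R_x$ is reduced and equidimensional of dimension $n^2+2b$. So its quotient by any minimal prime is one of the $R_u$. We claim that $u=w$.

Fix $\tau$ and let $t_i\in R_u$ be the $i$-th diagonal entry of $\psi_\tau$. Theorem \ref{thmPdR}(3), applied to $\gr_i\Delta_A$, gives $\wt_\tau\delta_{A,i}=k_{\tau,i}+t_i$. We compute the $\tau$-Sen polynomial over $R_u$ in two ways: by Theorem \ref{thmXtri}(2), and by Theorem \ref{thmPdR}(3) together with Lemma \ref{lemXw}(1). This gives
\[
\prod_{i}(X-k_{\tau,i}-t_i)=\prod_i\big(X-h_{\tau,u_\tau^{-1}(i)}-t_i\big).
\]
The $t_i$ lie in the maximal ideal of the domain $R_u$. They are pairwise distinct, because $R_u$ is flat over $\cX_u$, which dominates $\bb^\Sigma$. Comparing roots gives $k_{\tau,i}=h_{\tau,u_\tau^{-1}(i)}$ for all $i$. So $u=w$ and $R_x=R_w$.

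If the weights are regular, $\cX_w$ is Cohen-Macaulay \cite[Thm.\ 2.2.1]{br} and normal \cite[Thm.\ 2.3.6]{bhs3}. These references treat a fibre bundle over a flag variety with fibre $\cX_w$. The last assertion then follows from Lemma \ref{lemDomain}.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

Since $y\in Y_w$, we have $w_{\sat,\tau}\preceq w_\tau$ for all $\tau$. Adjoining formal variables does not change the difference between embedding dimension and dimension. So Theorem \ref{thmModel} gives
\begin{equation}\label{eqDim1}
\dim T_{\Xtri,x}-\dim\Xtri=\dim T_{\cZ_w}-2b.
\end{equation}
The space $T_{\cZ_w}$ is the fibre product of $T_\cY$ and $T_{\cX_w,(y,0)}$ over $\bb^\Sigma$. We have $\dim T_\cY=2b$ by Proposition \ref{propY}(1). By Theorem \ref{thmTangentXw}, the image of $T_{\cX_w,(y,0)}$ in $\bb^\Sigma$ is $\bigoplus_\tau\sfr_\tau$. Hence
\begin{equation}\label{eqDim2}
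\dim T_{\cZ_w}=2b+\dim T_{\cX_w,(y,0)}-b+\operatorname{codim}\Big(\operatorname{im}d\psi+\bigoplus_\tau\sfr_\tau\Big).
\end{equation}
By Proposition \ref{propY}(2), the codimension is the dimension of the space of $\theta\in\Hom_{\WD}(\bb,|\cdot|_K)$ such that $\sum_\tau\kappa_\tau\theta(u_\tau)=0$ for all $(u_\tau)\in\bigoplus_\tau\sfr_\tau$. All the $\kappa_\tau$ are nonzero, so this codimension is $c(x)$. Finally, Theorem \ref{thmTangentXw} gives
\begin{equation}\label{eqDim3}
\dim T_{\cX_w,(y,0)}-b=\sum_{\tau\in\Sigma}\Big(\dim T_{Y_{w_\tau},w_{\sat,\tau}}-\lg(w_{\sat,\tau})-m_\tau\Big).
\end{equation}
The theorem follows from \eqref{eqDim1}, \eqref{eqDim2} and \eqref{eqDim3}. \qed

\end{document}
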